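\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fj}{\mathfrak{j}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\bs}{\backslash}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\supp}{supp}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Lem}[Th]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Ex}[Th]{Example}
\theoremstyle{remark}
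\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\title{Symplectic nilmanifolds\\[1ex]
\large Global normal forms, Lagrangian subgroups, and\\
rigidity of Lagrangian submanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We relate the Lagrangian submanifolds of a compact symplectic nilmanifold to the
Lagrangian subgroups of its symplectic Lie group. There are three parts. The
first gives a method for making a vector field on a non-compact Poisson manifold
complete by a Hamiltonian correction. In the second part we prove that the
Darboux--Weinstein normal form around an isotropic subgroup of a nilpotent
symplectic Lie group holds globally and equivariantly. In the third part we
deduce that every closed weakly exact Lagrangian submanifold of a symplectic
nilmanifold is homotopic and homeomorphic to an orbit of a Lagrangian subgroup.
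We also show that every compressible Lagrangian torus bounds a disc of Maslov
index two, and that a Maslov zero Lagrangian torus exists if and only if there
is a rational Lagrangian normal subgroup.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

A \emph{symplectic nilmanifold} is a compact quotient $M=\Gamma\bs G$ of a
simply connected nilpotent Lie group $G$ by a lattice $\Gamma$, with the
symplectic structure induced by a left-invariant symplectic form $\omega$. The
linear symplectic tori and the Kodaira--Thurston manifold are the first
examples. If $B\le G$ is a connected Lagrangian subgroup, the orbits of its
right action form a Lagrangian foliation of $M$. We call the compact orbits of
such subgroups \emph{homogeneous Lagrangian submanifolds}.

Lagrangian subgroups are the central objects in the structure theory of Baues
and Cort\'es \cite{BC}. They prove that every nilpotent symplectic Lie group has
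one, and that the simply connected groups which occur as Lagrangian subgroups
are those with a left-invariant flat torsion-free connection. They also discover
that Lagrangian \emph{normal} subgroups can fail to exist from dimension eight
on. These are statements about invariant objects, and it is not clear a priori
that they say anything about the symplectic manifold $M$. An arbitrary
Lagrangian submanifold has no reason to respect the group structure.

The purpose of this article is to show that it does, once the obvious local
examples are excluded. A Lagrangian submanifold $L\subset M$ is \emph{weakly
exact} if $\omega$ vanishes on $\pi_2(M,L)$. It is \emph{Maslov zero} if the
Maslov index vanishes on $\pi_2(M,L)$. Homogeneous Lagrangian submanifolds have
both properties, and small product tori in Darboux charts have neither. We shall
see that the first property detects Lagrangian subgroups, and that for tori the
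second detects Lagrangian normal subgroups. We now describe the three parts in
turn.

\subsection*{Completion of vector fields}

On a non-compact manifold Moser's method breaks down, because its vector field
need not be complete. However, one is free to add a Hamiltonian vector field.
In Proposition~\ref{prop:gluing} we show that completeness can be achieved in
this way as soon as it can be achieved on each level set of a conserved Casimir
function, with no uniformity in the level. It follows that a smooth
one-parameter family of symplectic manifolds, each symplectomorphic to
$\bR^{2m}$, is trivial (Proposition~\ref{prop:family}). This is a symplectic
counterpart of a theorem of Meigniez \cite{Mg} on submersions with Euclidean
fibres.

\subsection*{The global normal form}

Let $B$ be a connected isotropic subgroup of dimension $k$ in a simply connected
nilpotent symplectic Lie group $G$ of dimension $2n$. Our main structural
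result, Theorem~\ref{thm:normal}, gives a $B$-equivariant symplectomorphism
\[
 G\;\cong\;T^*B\times\bR^{2(n-k)} .
\]
The subgroup is not required to be normal or abelian, or to have a complement.
In particular, \emph{$G$ is symplectomorphic to the cotangent bundle of each of
its Lagrangian subgroups, equivariantly}, although by \cite{BC} it need not be a
cotangent group or any other Lagrangian extension.

\paragraph{Related normal forms.}
Near $B$ the statement is the classical equivariant isotropic embedding theorem.
For trivial $B$ it is the known existence of global Darboux coordinates on
nilpotent coadjoint orbits, see \cite{Pe}. For Lagrangian $B$ it linearizes the
Poisson manifold $B\bs G$ globally. This may be compared with the global theorem
of Ginzburg and Weinstein \cite{GW} for compact groups, and with the local
theorem of Alekseev and Meinrenken \cite{AM} for coboundary Poisson Lie groups.

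\subsection*{Rigidity of Lagrangian submanifolds}

The normal form shows that every covering of $M$ on which $\omega$ is exact is
the product of a cotangent bundle and a symplectic vector space
(Theorem~\ref{thm:covers}). This makes two deep theorems of symplectic topology
applicable to $M$, those of Abouzaid--Kragh \cite{AK} and of Cieliebak--Mohnke
\cite{CM}. We use both as quoted results.

\paragraph{Weakly exact Lagrangian submanifolds.}
By Theorem~\ref{thm:rigidity}, \emph{every closed connected weakly exact
Lagrangian submanifold of a symplectic nilmanifold is homotopic and homeomorphic
to a homogeneous one}. No assumption is made on its topology. We can therefore
list all manifolds which occur, up to homeomorphism
(Corollary~\ref{cor:flat}). They are certain affinely flat nilmanifolds, and so
Benoist's non-affine nilmanifold \cite{Be} is not among them.

\paragraph{Lagrangian tori.}
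Theorem~\ref{thm:audin} extends Audin's conjecture to symplectic nilmanifolds: a
Lagrangian torus either is incompressible or bounds a disc of Maslov index two.
We deduce in Theorem~\ref{thm:fibration} that \emph{$M$ contains a Maslov zero
Lagrangian torus if and only if it is fibred by Lagrangian tori, if and only if
$G$ has a rational Lagrangian normal subgroup}. The eight-dimensional example of
\cite{BC} thus gives closed symplectic manifolds with trivial tangent bundle and
integral symplectic class in which every Lagrangian torus has minimal Maslov
number two.

\paragraph{Earlier results and limitations.}
For symplectic tori, rigidity of Maslov zero Lagrangian tori was proved by
Abouzaid and Smith \cite{AS} for the standard four-torus, and by Entov and
Verbitsky \cite{EV} in all dimensions. The idea of lifting $L$ to the covering
determined by its fundamental group appears in \cite{EV}. The passage from
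weakly exact to exact by a translation appears in \cite[Lemma 9.2]{DR}. For a
torus the coverings are identified by linear algebra. For non-abelian $G$ their
identification is the main difficulty, and to our knowledge the results above
are new. We do not claim that weakly exact Lagrangian submanifolds are
Hamiltonian isotopic to homogeneous ones. We also do not treat general
solvmanifolds, since the proof uses that coadjoint orbits are closed.

\subsection*{Notation and conventions}

\paragraph{Symplectic and Poisson manifolds.}
A symplectic manifold is \emph{standard} if it is symplectomorphic to
$(\bR^{2m},\omega_{st})$ for some $m\ge0$. Rescaling the form does not affect
this property. The closed ball of radius $R$ in $\bR^{2m}$ is $D(R)$. On a
Poisson manifold, $X_h$ is the Hamiltonian vector field of $h$, and $f$ is a
\emph{Casimir function} if $X_f=0$.

\paragraph{Nilpotent groups.}
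Nilpotent Lie groups are simply connected, and their subgroups are connected
unless they are discrete. We use the following facts from \cite{CG,Pe}.
\begin{enumerate}
\item[(N1)] Unipotent linear actions have connected stabilizers, and their
orbits are closed submanifolds.
\item[(N2)] A subgroup $B\le G$ is closed, and $B$ and $B\bs G$ are
diffeomorphic to Euclidean spaces.
\item[(N3)] For $\xi\in\fb^*$ there is a subgroup $Q\le B$, containing the
stabilizer $B_\xi$, with $\xi([\fq,\fq])=0$ and
$Q\cdot\xi=\{\eta\in\fb^*\mid \eta|_\fq=\xi|_\fq\}$. The coadjoint orbit
$B\cdot\xi$ is standard.
\end{enumerate}
A lattice $\Gamma\le G$ defines the rational structure
$\fg_\bQ=\bQ\log\Gamma$ on $\fg$. Every subgroup $\Lambda\le\Gamma$ is a lattice
in a unique connected subgroup $U$, its \emph{hull}, and $\fu$ is rational
\cite[Chapter II]{Ra}. Nomizu's theorem \cite{No} states that
$H^*(\fu)\to H^*(\Lambda\bs U;\bR)$ is an isomorphism.

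\paragraph{The coadjoint model.}
Let $(\fg,\omega)$ be a nilpotent symplectic Lie algebra. Let
$\hat\fg=\fg\oplus\bR z$ be its central extension, with bracket
$[x,y]_\fg+\omega(x,y)z$, and put
\[
 \cO=\{f\in\hat\fg^*\mid f(z)=1\}.
\]
The group $G$ acts on $\cO$. Since $\omega$ is non-degenerate, the orbit of the
point $z^*$ annihilating $\fg$ is open, and its stabilizer is discrete. By (N1)
the action is simply transitive. So we may identify $(G,\omega)$ with the
coadjoint orbit $\cO$, and the elements of $\hat\fg$ become Hamiltonians for
left multiplication. As $f$ runs through $\cO$, the form $f([\cdot,\cdot])$ on
$\fg$ runs through the cohomology class of $\omega$. Hence
\begin{equation}\label{eq:class}
 \{\Ad(g)^*\omega\mid g\in G\}=\omega+B^2(\fg).
\end{equation}
An isotropic subalgebra $\fb\subset\fg$ is also a subalgebra of $\hat\fg$. The
left action of $B$ then has the surjective equivariant moment map
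\begin{equation}\label{eq:mu}
 \mu:\cO\to\fb^*,\qquad \mu(f)=f|_\fb ,
\end{equation}
which vanishes on the orbit $B\subset G$.

\part{Completion of vector fields}

\section{Hamiltonian corrections}

\subsection{Evolutions}

\begin{Def}
An \emph{evolution} $(Z,t,V)$ consists of a Poisson manifold $Z$, a Casimir
function $t$, and a vector field $V$ with $Vt=1$. It is \emph{completable} if
$V_h=V+X_h$ is complete for some $h\in C^\infty(Z)$.
\end{Def}

We do not require $V$ to preserve the Poisson structure. Since $V_ht=1$, we
parametrize the integral curves of $V_h$ by $t$. Let $I$ be a compact interval
and $K$ a compact subset of $Z_I=t^{-1}(I)$. We say that $h$ \emph{controls} $K$
(over $I$) if each integral curve of $V_h$ through $K$ is defined on all of $I$.
The union of these curves over $I$ is then compact, and we call it the
\emph{trace} of $K$. Domains of flows are open. Therefore, if all members of a
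smooth family $h_u$, $u\in[0,1]$, control $K$, they control a common
neighbourhood of $K$ in $Z_I$.

\begin{Lem}\label{lem:control}
Let $(Z,t,V)$ be an evolution.
\begin{enumerate}
\item If $g$ has compact support and $h$ controls $K\cup(\supp g\cap Z_I)$, then
$h+g$ controls $K$. In particular, if $V_h$ is complete, so is $V_{h+g}$.
\item If for all $I$ every compact $K\subset Z_I$ is controlled by some
function, then the evolution is completable.
\end{enumerate}
\end{Lem}

\begin{proof}
Let $C$ be the trace of $K\cup(\supp g\cap Z_I)$ under $V_h$. A maximal integral
curve of $V_h$ in $Z_I$ either lies in $C$ or misses $C$. In the second case it
is an integral curve of $V_{h+g}$. It is also maximal as such, since it leaves
every compact set at an open end of its domain. Thus $Z_I\setminus C$ is a union
of maximal integral curves of $V_{h+g}$, and so is $C$. As $C$ is compact, 1.\
follows.

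For 2., put $I_j=[-j,j]$ and choose increasing compact sets $K_j\subset Z_{I_j}$
whose interiors cover $Z$. Suppose that $h_i$ controls $K_i$ over $I_i$, with
trace $C_i$, for $i\le j$. Let $\rho$ have compact support and be equal to $1$
near $C_1\cup\dots\cup C_j$. Choose $h'$ controlling
$K_{j+1}\cup(\supp\rho\cap Z_{I_{j+1}})$ over $I_{j+1}$. By 1., the function
\[
 h_{j+1}=h'+\rho\,(h_j-h')
\]
controls $K_{j+1}$. It agrees with $h_j$ near $C_1\cup\dots\cup C_j$. So the
sequence $h_j$ is locally stationary, and its limit $h$ controls $K_j$ over
$I_j$ for all $j$. Hence $V_h$ is complete.
\end{proof}

\subsection{Gluing along a Casimir function}

Suppose that $f:Z\to\bR$ is a Casimir function and a submersion, and that
$Vf=0$. Each level $Z^c=f^{-1}(c)$ is a closed Poisson submanifold and inherits
an evolution. Every $V_h$ is tangent to $Z^c$, and its restriction depends only
on $h|_{Z^c}$.

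\begin{Prop}\label{prop:gluing}
If every level $Z^c$ is completable, then $Z$ is completable.
\end{Prop}

\begin{proof}
Fix $I$ and a compact set $K\subset Z_I$, and write $K^c=K\cap Z^c$. For each
$c$ choose $g_c\in C^\infty(Z)$ such that $V_{g_c}$ is complete on $Z^c$.

We first show that two functions $h',h''$ which control $K^c$ are joined by a
smooth path of such functions. Let $\rho$ have compact support and be equal to
$1$ near both traces of $K^c$. Consider the polygonal path with vertices
\[
 h',\qquad g_c+\rho\,(h'-g_c),\qquad g_c+\rho\,(h''-g_c),\qquad h''.
\]
The functions on the first edge agree with $h'$ near its trace, so they control
$K^c$. The same argument applies to the last edge. On the middle edge the vector
fields are complete on $Z^c$, by Lemma~\ref{lem:control}. A reparametrization
makes the path smooth and constant near its ends.

The function $g_c$ controls $K^{c'}$ for all $c'$ near $c$. By compactness there
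are $c_0<\dots<c_r$ with $f(K)\subset[c_0,c_r]$, and functions $h_1,\dots,h_r$
such that $h_i$ controls $K^c$ for $c\in[c_{i-1},c_i]$. For $0<i<r$, join $h_i$
to $h_{i+1}$ by a path of functions controlling $K^{c_i}$. If $\varepsilon$ is
small, all functions on this path control $K^c$ for $|c-c_i|\le\varepsilon$. Run
through the path while $c$ crosses this interval, and use the $h_i$ elsewhere.
This gives a smooth family $h^c$, $c\in\bR$, such that $h^c$ controls $K^c$. The
function $h(x)=h^{f(x)}(x)$ agrees with $h^c$ on $Z^c$, and hence controls $K$.
Now apply Lemma~\ref{lem:control}.
\end{proof}

\section{Families of standard symplectic manifolds}

We need three known facts. A surjective submersion whose fibres are
diffeomorphic to a Euclidean space is a locally trivial bundle
\cite[Corollary 31]{Mg}. A symplectic embedding of a neighbourhood of $D(R)$
into $\bR^{2m}$ agrees near $D(R)$ with a global symplectomorphism (the
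extension after restriction principle \cite{EH}). Finally, any two
symplectomorphisms of $\bR^{2m}$ are joined by a smooth path, since
$(\psi(ux)-\psi(0))/u$ tends to the linear part of $\psi$ as $u\to0$.

\begin{Prop}\label{prop:family}
Let $t:Z\to\bR$ be a surjective submersion. Suppose that the fibres $Z_t$ carry
smoothly varying symplectic forms $\omega_t$, all standard, and give $Z$ the
corresponding Poisson structure. Then:
\begin{enumerate}
\item Every evolution $(Z,t,V)$ whose local flow preserves the forms $\omega_t$
is completable.
\item There is a diffeomorphism $\bR^{2m}\times\bR\to Z$ over $\bR$ which is
symplectic on each fibre.
\end{enumerate}
\end{Prop}

\begin{proof}
The bundle $Z\to\bR$ is smoothly trivial. So a smooth family of closed forms of
positive degree on the fibres has a smooth family of primitives. Moser's
argument gives a vector field $V$ as in 1., and the flow of a complete $V_h$
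then proves 2. We also obtain a vector field $\zeta$, tangent to the fibres,
with $L_\zeta\omega_t=2\omega_t$.

To prove 1., fix $I$ and a compact set $K\subset Z_I$. Write $K_t=K\cap Z_t$,
and let $\tau_{s,t}$ be the local flow of $V$ from $Z_s$ to $Z_t$. Embeddings of
compact sets are understood to be defined on neighbourhoods.

\emph{Step 1: a family of balls of varying radius covers $K$.}
For $s\in I$ choose a symplectomorphism $\Phi:\bR^{2m}\to Z_s$ and a radius $R$
such that $K_s$ lies in the interior of $\Phi(D(R))$. For $t$ near $s$, the map
$\tau_{s,t}\Phi$ is defined on $D(R)$ and its image contains $K_t$. Hence there
is a subdivision $t_0<\dots<t_l$ of $I$ with symplectic embeddings
\[
 \iota^i_t:D(R_i)\to Z_t,\qquad t\text{ near }[t_{i-1},t_i],
\]
whose images contain $K_t$ and which satisfy $\iota^i_t=\tau_{s,t}\iota^i_s$.

Let $s=t_i$, $0<i<l$. Extend $\iota^i_s$ and $\iota^{i+1}_s$ to
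symplectomorphisms $\Psi_0,\Psi_1:\bR^{2m}\to Z_s$, and join these by a smooth
path $\Psi_u$. Choose $R'\ge R_i,R_{i+1}$ such that $K_s$ lies in the interior
of $\Psi_u(D(R'))$ for all $u$. If $\varepsilon$ is small and
$|t-s|\le3\varepsilon$, every $\tau_{s,t}\Psi_u$ is defined on $D(R')$ and its
image contains $K_t$. On this interval put $\iota_t=\tau_{s,t}\Psi_{u(t)}$,
where $u(t)$ is smooth, is $0$ for $t\le s-\varepsilon$, and is $1$ for
$t\ge s+\varepsilon$. In these two ranges $\iota_t$ extends $\iota^i_t$ and
$\iota^{i+1}_t$, respectively. Let the radius $r(t)$ be $R'$ for
$|t-s|\le\varepsilon$, and let it decrease continuously to $R_i$ at
$s-2\varepsilon$ and to $R_{i+1}$ at $s+2\varepsilon$. Elsewhere keep the
$\iota^i_t$ and the radii $R_i$. We obtain a fibrewise symplectic embedding
\[
 \iota:\cD=\{(x,t)\mid t\in I,\ |x|\le r(t)\}\longrightarrow Z,
 \qquad K\subset\iota(\cD).
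\]

\emph{Step 2: the radius can be made constant.}
Let $R=\max r$, and choose $T>0$ with $e^{-T}R\le\min r$. Near $\iota(\cD)$, the
field $\zeta$ differs from the image of the Euler field of $\bR^{2m}$ by a field
which is symplectic on a family of balls, hence Hamiltonian. After subtracting a
Hamiltonian field we may assume that the two agree near $\iota(\cD)$.

Consider the evolution $(Z\times\bR,\sigma,\partial_\sigma+\zeta)$, where
$\sigma$ is the new coordinate. The Casimir function $t$ is conserved. Its
levels are completable, because on $Z_t\cong\bR^{2m}$ the field $\zeta$ differs
from the complete Euler field by a Hamiltonian field. By
Proposition~\ref{prop:gluing}, some $\partial_\sigma+\zeta+X_g$ is complete. By
Lemma~\ref{lem:control} we may assume that $g=0$ near the compact set
$\iota(\cD)\times[0,T]$. The flow from $\sigma=0$ to $\sigma=T$ is a
diffeomorphism $\psi$ of $Z$ which preserves each fibre and satisfies
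$\psi^*\omega_t=e^{2T}\omega_t$. Therefore
\[
 E(x,t)=\psi\bigl(\iota(e^{-T}x,t)\bigr)
\]
is a fibrewise symplectic embedding of $D(R)\times I$. For $(x,t)\in\cD$, the
curve $\sigma\mapsto\iota(e^{\sigma-T}x,t)$, $0\le\sigma\le T$, stays in
$\iota(\cD)$ and so is a flow line. Thus $E=\iota$ on $\cD$, and the image of
$E$ contains $K$.

\emph{Step 3.}
The field $E_*\partial_t-V$ is tangent to the fibres and symplectic on a family
of balls. So it agrees near $E(D(R)\times I)$ with $X_h$ for some
$h\in C^\infty(Z)$. This function controls $K$, and Lemma~\ref{lem:control}
finishes the proof.
\end{proof}

\part{The global normal form}

\section{Reduced spaces of nilpotent symplectic Lie groups}

Reduction with respect to an isotropic subgroup which is not normal leads out of
the category of symplectic Lie groups. We show here that the result is
nevertheless standard.

Let $\fp\subset\hat\fg$ be a subalgebra with $z\notin\fp$. The group
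$P=\exp\fp$ maps isomorphically onto a closed subgroup of $G$. It therefore acts
freely and properly on $\cO$, and we can form the symplectic quotient
\[
 R(\fp)=P\bs C(\fp),\qquad C(\fp)=\{f\in\cO\mid f|_\fp=0\}.
\]
Note that $C(\fp)$ is a non-empty affine space. The case distinction in the next
proof is that of Kirillov's induction, see \cite{CG}.

\begin{Prop}\label{prop:reduced}
The symplectic manifold $R(\fp)$ is standard.
\end{Prop}

\begin{proof}
We use induction on $\dim\fg$, the case $\fg=0$ being trivial. Let $y\ne0$ be
central in $\fg$. Then $[\hat\fg,y]=\bR z$, and the centralizer of $y$ in
$\hat\fg$ is $\hat\fg_0=y^\perp\oplus\bR z$.

\emph{Case 1: $y-cz\in\fp$ for some $c\in\bR$.}
Since $z\notin\fp$, we have $\fp\subset\hat\fg_0$. The algebra
$\fk=\hat\fg_0/\bR(y-cz)$ is a central extension of $\bar\fg=y^\perp/\bR y$ by
$\bR z$. Restriction to $\hat\fg_0$ maps $\{f\in\cO\mid f(y)=c\}$ onto
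$\bar\cO=\{f\in\fk^*\mid f(z)=1\}$, and its fibres are the orbits of
$\exp\bR y$. For $f\in\cO$ the form $f([\cdot,\cdot])$ is non-degenerate on
$\fg$, and the orthogonal of $y$ is $y^\perp$. So it induces a symplectic form
on $\bar\fg$. Thus $\bar\cO$ is the coadjoint model of a symplectic Lie algebra
of smaller dimension, and it is the reduction of $\cO$ at $y=c$. By reduction in
stages, $R(\fp)$ is the quotient of $\bar\cO$ which belongs to
$\fp/\bR(y-cz)$. It is standard by induction.

\emph{Case 2: $\fp\not\subset\hat\fg_0$.}
Then $y\notin\fp+\bR z$. Choose $x\in\fp$ with $[x,y]=z$, and put
\[
 \fp_0=\fp\cap\hat\fg_0,\qquad \fp'=\fp_0+\bR y,\qquad C_0=C(\fp)\cap C(\fp').
\]
The subalgebra $\fp'$ does not contain $z$, and $C_0$ is $P_0$-invariant. Inside
$C(\fp)$ the set $C_0$ is the zero level of the function $y$, which is
translated at unit speed by $\exp\bR x$. Since $P=\exp(\bR x)P_0$, every
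$P$-orbit in $C(\fp)$ meets $C_0$ transversally in exactly one $P_0$-orbit.
Hence $R(\fp)=P_0\bs C_0$, with the form induced from $\cO$. Exchanging $x$ and
$y$ gives the same description of $R(\fp')$, which is standard by Case~1.

\emph{Case 3: $\fp\subset\hat\fg_0$ and $y\notin\fp+\bR z$.}
The function $y$ is not constant on the affine space $C(\fp)$. It descends to a
surjective submersion $t:R(\fp)\to\bR$. The Hamiltonian flow of $t$ is free and
proper, because $P\exp(\bR y)$ is a closed subgroup of $G$ of dimension
$\dim P+1$. Let $Z$ be its orbit space. The fibres of $t:Z\to\bR$ are the
manifolds $R(\fp+\bR(y-cz))$, which are standard by Case~1. Trivialize $Z$ by
Proposition~\ref{prop:family}, and choose a section of the principal
$\bR$-bundle $R(\fp)\to Z$. This identifies $R(\fp)$ with
$\bR^{2m}\times\bR_t\times\bR_q$, with a form
\[
 \omega_{st}+dt\wedge(dq+\alpha_t),
\]
where $\alpha_t$ is a smooth family of one-forms on $\bR^{2m}$. The form is
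closed, so $\alpha_t=da_t$ for a smooth family of functions $a_t$. Replacing $q$
by $q+a_t$ gives Darboux coordinates.
\end{proof}

\begin{Cor}\label{cor:reduced}
Let $B\le G$ be isotropic, with moment map \eqref{eq:mu}. Then the reduced space
$B_\xi\bs\mu^{-1}(\xi)$ is standard for every $\xi\in\fb^*$.
\end{Cor}

\begin{proof}
Choose $Q$ as in (N3). Then $\fp=\{x-\xi(x)z\mid x\in\fq\}$ is a subalgebra of
$\hat\fg$ which does not contain $z$, and $C(\fp)=\mu^{-1}(Q\cdot\xi)$. The
stabilizer of $\xi$ in $Q$ is $B_\xi$. So the inclusion
$\mu^{-1}(\xi)\subset C(\fp)$ induces a symplectomorphism
$B_\xi\bs\mu^{-1}(\xi)\to R(\fp)$.
\end{proof}

\section{Isotropic subgroups and cotangent bundles}

A group $B$ acts on $T^*B\times\bR^{2m}$ by the cotangent lift of left
multiplication and trivially on the second factor.

\begin{Th}[Global normal form]\label{thm:normal}
Let $(G,\omega)$ be a simply connected nilpotent symplectic Lie group of
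dimension $2n$, and let $B$ be a connected isotropic subgroup of dimension $k$.
Then there is a $B$-equivariant symplectomorphism
\[
 T^*B\times\bR^{2(n-k)}\longrightarrow G
\]
which restricts to the inclusion of $B$ on the zero section $B\times\{0\}$.
\end{Th}

\begin{proof}
Put $W=\fb^*\times\bR^{2(n-k)}$. By left trivialization the model is
$Y=B\times W$. Denote its form by $\omega_0$ and its canonical moment map by
$\mu_0$.

\emph{Step 1: a deformation to the model.}
The local normal form for proper Hamiltonian actions \cite[Chapter 7]{OR},
applied to the free isotropic orbit $B\subset G$, gives an equivariant
symplectic embedding $(b,w)\mapsto b\,s(w)$ of $B\times D$ into $G$. Here $D$ is
a ball around $0\in W$, and $s(0)=1$. The map $s$ induces an embedding of $D$
into the Euclidean space $B\bs G$. After shrinking $D$, this embedding extends
to a diffeomorphism $W\to B\bs G$, by the disc theorem. Its lift $s$ extends as
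well, since the fibre $B$ is Euclidean. We may thus identify $G$ with $Y$
equivariantly, in such a way that $\omega=\omega_0$ and $\mu=\mu_0$ on
$B\times D$.

We rescale with the weights which belong to an isotropic submanifold (compare
\cite{Me}). For $t\ne0$ let
\[
 \delta_t(b,\eta,v)=(b,t^2\eta,tv),\qquad
 \omega_t=t^{-2}\delta_t^*\omega,\qquad \mu_t=t^{-2}\mu\circ\delta_t .
\]
The model is invariant under this rescaling. Hence $\omega_t=\omega_0$ and
$\mu_t=\mu_0$ wherever $(t^2\eta,tv)\in D$, and both families are smooth for all
$t\in\bR$. Each $\mu_t$ is an equivariant moment map for $\omega_t$. It is
surjective, and it is a submersion because the action is free.

All reduced spaces of $(Y,\omega_t,\mu_t)$ are standard. For $t\ne0$ this is
Corollary~\ref{cor:reduced}. For $t=0$ they are products of coadjoint orbits of
$B$ with $\bR^{2(n-k)}$, and we use (N3).

\emph{Step 2: the Moser field.}
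The closed invariant form $\partial_t\omega_t$ vanishes near $B\times\{0\}$. The
homotopy formula for the radial contraction of $W$ gives a smooth family of
invariant primitives $\alpha_t$, which also vanish near $B\times\{0\}$. Define
$V=\partial_t+v_t$ on $Y\times\bR$ by $\omega_t(v_t,\cdot)=-\alpha_t$. Its local
flow is equivariant and preserves the forms $\omega_t$. Put
$\tilde\mu(p,t)=\mu_t(p)$. A moment map is determined up to a constant, so
$V\tilde\mu$ is constant on each $Y\times\{t\}$. It vanishes near
$B\times\{0\}$, and hence $V\tilde\mu=0$.

The quotient $Z=B\bs(Y\times\bR)$ is a Poisson manifold, and $V$ descends to an
evolution $(Z,t,V)$. For a closed $B$-invariant submanifold $S\subset\fb^*$ put
\[
 Z_S=B\bs\tilde\mu^{-1}(S).
\]
Both $V$ and the Hamiltonian fields of invariant functions preserve $\tilde\mu$.
Therefore $Z_S$ is a closed Poisson submanifold of $Z$ and inherits an
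evolution.

\emph{Step 3: $Z$ is completable.}
Choose ideals $0=\fb_0\subset\fb_1\subset\dots\subset\fb_k=\fb$ with
$\dim\fb_j=j$. We prove by descending induction on $j$ that $Z_S$ is completable
whenever $S$ is the preimage of a $B$-orbit in $\fb_j^*$. The case $j=0$ is our
assertion.

For $j=k$ the set $S$ is a coadjoint orbit. The fibres of $t:Z_S\to\bR$ are then
reduced spaces, with their reduced symplectic structures, and the local flow of
$V$ preserves these. By Step~1, Proposition~\ref{prop:family} applies.

Now let $O\subset\fb_j^*$ be an orbit, $j<k$, and let $\tilde O$ be its preimage
in $\fb_{j+1}^*$. This is a homogeneous bundle of affine lines over $O$. By (N1)
the stabilizer of a point of $O$ is connected. Being unipotent, it acts on the
line over that point by translations, hence transitively or trivially. In the
first case $\tilde O$ is an orbit, and the induction hypothesis applies. In the
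second case $\tilde O\cong O\times\bR$, with orbits $O\times\{c\}$. The
coordinate $c$ defines, through $\tilde\mu$, a submersion $f:Z_S\to\bR$. It is a
Casimir function and satisfies $Vf=0$. Its levels are completable by the
induction hypothesis, so $Z_S$ is completable by
Proposition~\ref{prop:gluing}.

\emph{Step 4.}
Choose $h$ such that $V+X_h$ is complete on $Z$, and view $h$ as an invariant
function on $Y\times\bR$. An invariant vector field on a principal bundle is
complete if its projection is. The flow of $V+X_h$ from $t=0$ to $t=1$ is
therefore an equivariant symplectomorphism $(Y,\omega_0)\to(G,\omega)$, and it
preserves the moment maps. The preimage of $1\in G$ lies in
$\mu_0^{-1}(0)=B\times\{0\}\times\bR^{2(n-k)}$. We move it to $(1,0,0)$ by the
cotangent lift of a right multiplication and a translation of $\bR^{2(n-k)}$.
\end{proof}

\begin{Cor}
If $B\le G$ is Lagrangian, the quotient Poisson manifold $B\bs G$ is globally
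isomorphic to $\fb^*$ with its linear Poisson structure.
\end{Cor}

\begin{Ex}[The diagonal]
The diagonal is a Lagrangian subgroup of $(G\times G,-\omega\oplus\omega)$.
Hence, for every symplectic nilmanifold $M$, the covering of
$(M\times M,-\omega\oplus\omega)$ which belongs to the diagonal is
symplectomorphic to the whole of $T^*M$.
\end{Ex}

\part{Rigidity of Lagrangian submanifolds}

Throughout this part, $M=\Gamma\bs G$ is a symplectic nilmanifold of dimension
$2n$. Left multiplication by $g^{-1}$ identifies $M$ symplectically with
$g^{-1}\Gamma g\bs G$ and respects the right action. We may therefore conjugate
$\Gamma$ whenever this is convenient.

\section{Weakly exact Lagrangian submanifolds}

\subsection{Exact coverings}

\begin{Th}\label{thm:covers}
Let $\Lambda\le\Gamma$ have hull $U$ of dimension $k$, and suppose that $\omega$
is exact on the covering $\Lambda\bs G$ of $M$. Then a conjugate of $U$ is
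isotropic, and $\Lambda\bs G$ is symplectomorphic to
$T^*(\Lambda\bs U)\times\bR^{2(n-k)}$.
\end{Th}

\begin{proof}
The form $\omega$ is exact on $\Lambda\bs U$. By Nomizu's theorem $\omega|_\fu$
is a coboundary, and hence the restriction of a coboundary of $\fg$. By
\eqref{eq:class}, $\Ad(g)^*\omega$ vanishes on $\fu$ for some $g$. Conjugate
$\Gamma$ so that $U$ is isotropic, apply Theorem~\ref{thm:normal}, and divide by
$\Lambda$.
\end{proof}

\subsection{Classification}

We use the following theorem of Abouzaid and Kragh, see \cite[Theorem 1]{AK}:
\emph{if $N$ is a closed connected manifold and $L\subset T^*N$ is a closed
connected exact Lagrangian submanifold, then the projection $L\to N$ is a
homotopy equivalence.}

\begin{Th}[Rigidity]\label{thm:rigidity}
Let $L\subset M$ be a closed connected weakly exact Lagrangian submanifold. Then
there are a homogeneous Lagrangian submanifold $N\subset M$ and a homotopy
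equivalence $L\to N$ which, as a map to $M$, is homotopic to the inclusion.
Moreover, $L$ is homeomorphic to $N$.
\end{Th}

\begin{proof}
Let $\Lambda\le\Gamma$ be the image of $\pi_1(L)$. Then $L$ lifts to a
submanifold of $X=\Lambda\bs G$, and $\pi_1(L)\to\pi_1(X)$ is onto. By the
relative Hurewicz theorem, $\pi_2(X,L)\to H_2(X,L)$ is onto. Weak exactness thus
gives
\begin{equation}\label{eq:rel}
 [\omega]=0\in H^2(X,L;\bR).
\end{equation}
In particular $\omega$ is exact on $X$. By Theorem~\ref{thm:covers} we may
assume that the hull $B$ of $\Lambda$ is isotropic, say of dimension $n-m$.

The group $\Lambda'=\Gamma\cap B$ is a lattice in $B$ containing $\Lambda$, and
$N=\Lambda'\bs B$ is a compact $B$-orbit in $M$. The submanifold $L$ also lifts
to
\[
 X'=\Lambda'\bs G\cong T^*N\times T^*\bR^{m},
\]
where we use Theorem~\ref{thm:normal}. Let $\lambda$ be the Liouville form of
$X'$. The connecting map of the pair $(X,L)$ sends $[\lambda|_L]$, up to sign,
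to the class \eqref{eq:rel}. So $[\lambda|_L]$ is the restriction of a class in
\[
 H^1(X;\bR)=H^1(\fb)=H^1(N;\bR).
\]
After a fibrewise translation by a closed one-form on $N$, the submanifold $L$
is therefore exact in $X'$.

Suppose that $m>0$. For a sufficiently large torus $T^m=\bR^m/a\bZ^m$, the
compact manifold $L$ embeds as an exact Lagrangian submanifold of
$T^*(N\times T^m)$. Its projection to $T^m$ is null-homotopic, which contradicts
the theorem of Abouzaid and Kragh. Hence $m=0$ and $B$ is Lagrangian. By the
same theorem the projection $L\to N$ is a homotopy equivalence. It is homotopic
to the inclusion in $T^*N$, and hence in $M$.

Finally, closed nilmanifolds are topologically rigid. This follows from
\cite{FH} for $n\ge5$, from \cite{FQ} for $n=4$, and from geometrization for
$n=3$. It is classical for $n\le2$.
\end{proof}

In particular, a weakly exact Lagrangian submanifold is aspherical and satisfies
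$\pi_2(M,L)=0$. We can now give a topological version of the correspondence
between Lagrangian subgroups and flat Lie groups in \cite[Theorem 4.9]{BC}.

\begin{Cor}\label{cor:flat}
For a closed connected manifold $L$ the following are equivalent:
\begin{enumerate}
\item $L$ is homeomorphic to a weakly exact Lagrangian submanifold of some
symplectic nilmanifold.
\item $L$ is homeomorphic to a nilmanifold $\Lambda\bs B$ such that $\fb_\bQ$
has a flat torsion-free connection $\nabla$ with all operators $\nabla_x$
nilpotent.
\end{enumerate}
\end{Cor}

\begin{proof}
Assume 1. By Theorem~\ref{thm:rigidity}, $L$ is homeomorphic to
$(\Gamma\cap B)\bs B$ for a rational Lagrangian subalgebra $\fb$. The cocycles
which vanish on $\fb$ form a rational subspace of $Z^2(\fg)$. So $\fb$ is also
Lagrangian for a rational symplectic form $\omega'$. The flat torsion-free
connection defined by $\omega'(\nabla_xy,w)=-\omega'(y,[x,w])$ restricts to
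$\fb$, by \cite[Proposition 2.8]{BC}. It is rational, and $\nabla_x$ is
nilpotent because $\ad x$ is.

Assume 2. The cotangent algebra $\fb\ltimes\fb^*$ of \cite[Example 5.4]{BC} is
nilpotent and symplectic, and $\fb$ is Lagrangian in it. The finitely generated
group $\Lambda$ acts on $\fb^*$ by rational unipotent matrices, so it preserves
a lattice $\Delta$. Then $\Lambda\bs B$ is a homogeneous Lagrangian submanifold
of $(\Lambda\ltimes\Delta)\bs(B\ltimes\fb^*)$.
\end{proof}

\section{Lagrangian tori and Lagrangian normal subgroups}

\subsection{Compressible tori}

A torus in $M$ is \emph{incompressible} if its fundamental group injects into
$\Gamma$. We use Audin's conjecture, proved by Cieliebak and Mohnke
\cite[Theorem 1.2]{CM}: \emph{every Lagrangian torus in $\bC^n$ bounds a disc of
Maslov index two.}

\begin{Th}\label{thm:audin}
For a Lagrangian torus $L\subset M$, exactly one of the following holds:
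\begin{enumerate}
\item $L$ is incompressible. It is then homotopic to a compact orbit of an
abelian Lagrangian subgroup.
\item $L$ bounds a disc of Maslov index two.
\end{enumerate}
\end{Th}

\begin{proof}
The image $\Lambda$ of $\pi_1(L)$ is free abelian of some rank $k\le n$. If
$k=n$, then $L$ is incompressible and $\pi_2(M,L)=0$. So 2.\ fails, and
Theorem~\ref{thm:rigidity} gives 1.

Let $k<n$. Write $\pi_1(L)=A\oplus\bZ^k$, where $A$ is the kernel of the map to
$\Lambda$. The lift $L\to X=\Lambda\bs G\simeq T^k$ has a right homotopy
inverse, so it is injective on cohomology. Since $\omega|_L=0$, the form
$\omega$ is exact on $X$. By Theorem~\ref{thm:covers},
$X=T^*T^k\times\bC^{n-k}$. We use coordinates $(\theta,p,w)$, with
$\theta\in(\bR/2\pi\bZ)^k$ and form $dp\wedge d\theta+\omega_{st}$.

For $c\in\bZ^k$ the map
\[
 F_c(\theta,p,w)=\bigl(\theta,\ p-\tfrac12|w_1|^2c,\
 e^{i\langle c,\theta\rangle}w_1,w_2,\dots,w_{n-k}\bigr)
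\]
is a symplectomorphism of $X$. For large $a$, the torus $F_c(L)$ lies in the
open set $X_a$ where all $p_j>-a$. The coordinates
$\sqrt{2(p_j+a)}\,e^{i\theta_j}$ and $w$ embed $X_a$ symplectically into
$\bC^n$. Let $\fm_c:\pi_1(L)\to2\bZ$ be the Maslov class of the resulting torus
in $\bC^n$. It does not depend on $a$.

The homotopy class of $dF_c:X\to\mathrm{Sp}(2n,\bR)$ is determined on the zero
section, where $dF_c$ is the rotation of $w_1$ by $\langle c,\theta\rangle$.
Therefore
\[
 \fm_c(\gamma)=\fm_0(\gamma)+2\langle c,\bar\gamma\rangle ,
\]
where $\bar\gamma\in\bZ^k=\pi_1(X)$ is the image of $\gamma$. Since $\fm_0$ is
even, we can choose $c$ such that $\fm_c$ vanishes on the summand $\bZ^k$. By
the theorem of Cieliebak and Mohnke, $\fm_c$ takes the value $2$, and hence it
takes this value on some $\gamma\in A$. This loop bounds a disc in $X_a$, whose
Maslov index is two. Apply $F_c^{-1}$ to the disc and project it to $M$.
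\end{proof}

\subsection{Existence of Lagrangian fibrations}

The next proposition is proved by the argument of Borel's fixed point theorem.
For commutative polarizations over algebraically closed fields, the
corresponding result is due to Elashvili and Ooms \cite[Theorem 4.1]{EO}.

\begin{Prop}\label{prop:ideal}
If $(\fg,\omega)$ has a rational abelian Lagrangian subalgebra, then it has a
rational Lagrangian ideal.
\end{Prop}

\begin{proof}
Choose a rational basis $x_1,\dots,x_{2n}$ whose initial segments span ideals
$\fj_1\subset\dots\subset\fj_{2n}$, and put $\fj_0=0$. Let $\fa$ be a rational
abelian Lagrangian subalgebra normalized by $\fj_{i-1}$. The subalgebras
$\fa_s=\exp(s\ad x_i)\fa$ are abelian and normalized by $\fj_{i-1}$. They are
Lagrangian by \eqref{eq:class}, since coboundaries vanish on $\fa$. Their
Pl\"ucker coordinates are polynomials in $s$ with rational coefficients. So
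$\fa_s$ has a rational limit as $s\to\infty$. The limit retains the three
properties, and it is invariant under $\exp(s\ad x_i)$. It is thus normalized by
$\fj_i$, and induction on $i$ gives an ideal.
\end{proof}

\begin{Th}\label{thm:fibration}
For a symplectic nilmanifold $M=\Gamma\bs G$ the following are equivalent:
\begin{enumerate}
\item $(\fg,\omega)$ has a rational Lagrangian ideal.
\item $M$ is a fibre bundle whose fibres are Lagrangian tori.
\item $M$ contains a Maslov zero Lagrangian torus.
\item $M$ contains a Lagrangian torus which bounds no disc of Maslov index two.
\end{enumerate}
\end{Th}

\begin{proof}
A Lagrangian ideal $\fa$ is abelian \cite[Lemma 2.1]{BC}. If it is rational,
$\Gamma\bs G\to\Gamma\exp(\fa)\bs G$ is a bundle of Lagrangian tori. So 1.\
implies 2. The vertical bundle of such a fibration is a Lagrangian subbundle of
$TM$. It extends the tangent bundle of a fibre over every disc, so 2.\ implies
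3. Clearly 3.\ implies 4.

Assume 4. By Theorem~\ref{thm:audin} the torus is incompressible. The hull of
its fundamental group has a rational abelian Lie algebra $\fu$ of dimension $n$.
The class of $\omega|_\fu$ vanishes, because the torus is Lagrangian. As $\fu$
is abelian, $\omega|_\fu=0$. Now Proposition~\ref{prop:ideal} gives 1.
\end{proof}

\begin{remark}
Mild singularities in 2.\ make no difference. Suppose that a Lagrangian
distribution is defined outside a closed finite union of submanifolds of
codimension at least three, and is tangent to a Lagrangian torus in the
complement. A generic disc avoids the singular set, so the torus is Maslov zero.
\end{remark}

\begin{Ex}[Eight-dimensional, no Maslov zero torus]
Let $\fg$ be the Lie algebra of \cite[Example 6.3]{BC}, with brackets
\begin{gather*}
 [\xi,Y]=X,\quad [\xi,Y']=X',\quad [X,Y]=Z,\quad [X',Y']=Z',\\
 [Y,Z]=[Y',Z']=H .
\end{gather*}
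It has rational structure constants and the rational symplectic form
\[
 \omega=\xi^*\wedge H^*+X^*\wedge Z^*+X'^*\wedge Z'^*+Y^*\wedge Y'^* .
\]
So $G$ has lattices $\Gamma$ for which a multiple of $[\omega]$ is integral. By
\cite[Theorem 6.6]{BC}, no symplectic form on $\fg$ admits a Lagrangian ideal.
Hence, \emph{for every lattice and every invariant symplectic form, each
Lagrangian torus in $\Gamma\bs G$ bounds a disc of Maslov index two}. In
particular, no finite covering has a Lagrangian torus fibration, even with
singularities as in the remark. For the form $\omega$ and these lattices there
are weakly exact Lagrangian submanifolds which are not tori, for instance the
compact orbits belonging to the Lagrangian subalgebra
$\langle Y,Z,Z',H\rangle$.\footnote{In the remark following
\cite[Theorem 6.6]{BC} this subalgebra is said to be abelian, which would
contradict Proposition~\ref{prop:ideal}. It is not abelian, since $[Y,Z]=H$.}
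\end{Ex}

Dimension eight is the least possible for nilmanifolds with rational symplectic
form. Indeed, \cite[Theorems 8.3--8.5]{BC}, applied over $\bQ$, show that the
conditions of Theorem~\ref{thm:fibration} hold for such a form if $\dim M\le6$,
or if $G$ is two-step nilpotent or filiform.

\end{document}
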